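# A direct proof of the LaLonde–Milan uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all three forms of the LaLonde–Milan uniqueness theorem for C\*-algebras of inverse semigroups. The only C\*-algebraic facts used are that \*-homomorphisms are contractive and that injective ones are isometric. For the reduced C\*-algebra of an inverse semigroup, the proof uses no groupoids and removes the Hausdorff hypothesis. No countability is assumed.

## 1. The theorem and its known proofs

Let $S$ be an inverse semigroup with semilattice of idempotents $E$. Write
$$H_e=\{s\in S: s^*s=ss^*=e\},\qquad Z=\{s\in S: sf=fs\text{ for all }f\in E\}$$
for the maximal subgroup at $e\in E$ and the centralizer of $E$. We recall three definitions.

- $S$ is *Hausdorff* if the common lower bounds of any two elements form a finitely generated lower set.
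- $S$ is *cryptic* if $s^*s=t^*t$ and $ss^*=tt^*$ together imply $sfs^*=tft^*$ for all $f\in E$.
- If $S$ has a zero, $E$ is *$0$-disjunctive* if whenever $0<e<f$ there is $0<g<f$ with $ge=0$.

For an action $\alpha$ of $S$ on a locally compact Hausdorff space $X$, let $D_e$ be the open domain of $\alpha_e$ and let $\mathcal G_\alpha$ be the groupoid of germs. The *kernel* of the action is
$$J=\{st^*:\alpha_s=\alpha_t\}=\{s:\alpha_s\text{ fixes every point of its domain}\}.$$
(For the inclusion $\supseteq$, take $t=s^*s$.) The germs of elements of $J$ form an open subgroupoid $\mathcal G_\alpha(J)$.

A C\*-subalgebra $B\subseteq A$ *detects ideals* if every \*-homomorphism on $A$ that is injective on $B$ is injective. The main theorem of [LM] is the following uniqueness theorem, which appears there in three forms. Numbering refers to the arXiv version.

**Theorem (LaLonde–Milan).** *Let $S$ be a Hausdorff inverse semigroup.*

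**(I)** [LM, Theorem 4.4] *If $S$ is cryptic, then $C_r^*(Z)$ detects ideals in $C_r^*(S)$.*

**(II)** [LM, Theorem 5.6] *If the sets $D_e$ are clopen and form a base for $X$, then $C_r^*(\mathcal G_\alpha(J))$ detects ideals in $C_r^*(\mathcal G_\alpha)$.*

**(III)** [LM, Theorem 5.7] *If $E$ is $0$-disjunctive, then $C_r^*(\mathcal G_{\rm tight}(Z))$ detects ideals in $C_r^*(\mathcal G_{\rm tight}(S))$.*

The amenability results in [LM, §6] are independent of this theorem and are not treated here.

### Previous proofs

LaLonde and Milan deduce the theorem from the result of Brown, Nagy, Reznikoff, Sims and Williams [BNRSW] that the interior of the isotropy detects ideals. Starling [S1] extended that argument to smaller open subgroupoids and generalized (III). Eagle, Goerke and Laca [EGL] extended it to families of open subgroupoids, without second countability. Christensen and Neshveyev [CN] gave another route through their theory of isotropy fibres of ideals. Starling [S2] used that theory to treat non-Hausdorff tight groupoids of countable inverse semigroups, modulo the singular ideal.

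Each of these routes has three steps.

1. Find a dense set of units whose *entire* isotropy groups lie in the subgroupoid. For (II) and (III), this is done by Baire category.
2. Pass to C\*-algebras of those isotropy groups.
3. Return to the whole algebra, either by unique extension of states and GNS representations [BNRSW, S1, EGL], or by isotropy fibres of ideals [CN, S2].

For (I), one also needs Paterson's identification of $C_r^*(S)$ with the reduced algebra of the universal groupoid [P].

### What is new

The proof below needs none of these steps, nor Paterson's theorem. We first fix an element $b$ of the natural dense subalgebra, so that only finitely many $s\in S$ matter. One projection then compresses $b$ exactly into the distinguished subalgebra, and a norm inequality finishes the proof. This gives two stronger statements.

**Theorem A.** *Let $S$ be any inverse semigroup. For $e\in E$, let $B_e\subseteq C_r^*(S)$ be the C\*-subalgebra generated by $H_e$ and the idempotents below $e$. A \*-homomorphism on $C_r^*(S)$ that is injective on each $B_e$ is injective.*

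**Theorem B.** *Suppose that $\mathcal G_\alpha$ is Hausdorff and that every nonempty open subset of $X$ contains a nonempty compact set of the form $D_e$. Then $C_r^*(\mathcal G_\alpha(J))$ detects ideals in $C_r^*(\mathcal G_\alpha)$.*

Theorem A gives (I) without the Hausdorff hypothesis. Theorem B gives (II) and (III). The main contribution is the proof rather than the added generality.

Compression by a projection is a classical device going back to Cuntz [C], and a pointwise version is one ingredient of [BNRSW]. The closest precedent for Theorem A is the theorem of Laca and Sehnem on Toeplitz algebras of submonoids of groups [LS, Theorem 5.1]. The shrinking of open sets in Theorem B is borrowed from the theory of topologically free actions; see [AS].

## 2. The inequality

Let $A\subseteq B(\ell^2(Y))$ be a C\*-algebra and $\varphi$ a \*-homomorphism on $A$. To prove that $\varphi$ is injective, it suffices to show
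$$|\langle b\delta_y,\delta_y\rangle|\le\|\varphi(b)\|\qquad(y\in Y)\tag{1}$$
for all $b$ in a dense subset of $A$. Indeed, (1) then holds on $A$ by continuity, and taking $b=a^*a$ gives $\|a\delta_y\|\le\|\varphi(a)\|$ for all $y$.

We obtain (1) from the following observation. If $p\in A$ is a projection and $pbp$ lies in a C\*-subalgebra on which $\varphi$ is injective, then
$$\|pbp\|=\|\varphi(p)\varphi(b)\varphi(p)\|\le\|\varphi(b)\|.\tag{2}$$

## 3. Proof of Theorem A and of (I)

By definition, $C_r^*(S)$ is the closed span of the left regular representation on $\ell^2(S)$:
$$\lambda_s\delta_t=\begin{cases}\delta_{st}&\text{if }tt^*\le s^*s,\\0&\text{otherwise.}\end{cases}$$
If $S$ has a zero and one prefers the convention $\lambda_0=0$, delete the basis vector $\delta_0$. The arguments are unchanged.

**Proof of Theorem A.** Let $\varphi$ be injective on each $B_e$. Fix a finite sum $b=\sum_{s\in K}c_s\lambda_s$ and an element $t\in S$. Put $e=tt^*$ and
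$$F=\{u^*u,\ uu^*: u\in eKe\}\setminus\{e\},\qquad p=\lambda_e\prod_{f\in F}(\lambda_e-\lambda_f).$$
Every $f\in F$ is strictly below $e$, so $\lambda_f\delta_t=0$. Thus $p$ is a projection in $B_e$ with $p\delta_t=\delta_t$.

For $s\in K$ and $u=ese$, we have $p\lambda_sp=p\lambda_up$. If $u\in H_e$, this lies in $B_e$. Otherwise $u^*u$ or $uu^*$ belongs to $F$, and
$$p\lambda_up=(p\lambda_{uu^*})\,\lambda_u\,(\lambda_{u^*u}\,p)=0.$$
Hence $pbp\in B_e$, and (2) gives
$$|\langle b\delta_t,\delta_t\rangle|=|\langle pbp\,\delta_t,\delta_t\rangle|\le\|pbp\|\le\|\varphi(b)\|.$$
This is (1). ∎

**Proof of (I).** Let $S$ be cryptic and $h\in H_e$. Then $hfh^*=efe=fe$ for all $f\in E$. Multiplying on the right by $h$ gives $hf=fh$, so $H_e\subseteq Z$. Thus every $B_e$ lies in the closed span of $\lambda(Z)$, which is the canonical copy of $C_r^*(Z)$ (see the Appendix). Apply Theorem A. ∎

## 4. Proof of Theorem B

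Write $G=\mathcal G_\alpha$. Its elements are the germs $[s,x]$ with $x\in D_{s^*s}$, where $[s,x]=[t,x]$ if $se=te$ for some $e$ with $x\in D_e$. We identify the unit space with $X$, so that $[s,x]$ has source $d[s,x]=x$ and range $r[s,x]=\alpha_s(x)$. For open $U\subseteq D_{s^*s}$, the sets $\Theta(s,U)=\{[s,x]:x\in U\}$ form a base for $G$.

The algebra $C_r^*(G)$ is the closure of $C_c(G)$ acting on $\ell^2(G)$ by
$$b\,\delta_\gamma=\sum_{d(\eta)=r(\gamma)}b(\eta)\,\delta_{\eta\gamma}.$$
In particular, $\langle b\delta_\gamma,\delta_\gamma\rangle=b(r(\gamma))$.

**Proof of Theorem B.** Let $\varphi$ be injective on $C_r^*(\mathcal G_\alpha(J))$, and let $b\in C_c(G)$. Choose a finite $K\subseteq S$ such that the sets $\Theta(s,D_{s^*s})$, $s\in K$, cover $\operatorname{supp}b$. If (1) fails for $b$, then the open set
$$U=\{x\in X:|b(x)|>\|\varphi(b)\|\}$$
is nonempty.

Take each $s\in K$ in turn. If $\alpha_s$ moves a point of $U$, replace $U$ by an open neighbourhood $V\subseteq U\cap D_{s^*s}$ of that point with $\alpha_s(V)\cap V=\varnothing$. Otherwise leave $U$ unchanged. At the end, no $s\in K$ sends a point of $U$ to a different point of $U$.

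Choose a nonempty compact $D_e\subseteq U$. Then $ese\in J$ for every $s\in K$. The function $p=1_{D_e}$ is a projection in $C_c(G)$, and
$$(pbp)(\gamma)=p(r(\gamma))\,b(\gamma)\,p(d(\gamma)).$$
So $pbp$ is supported in the compact set $\operatorname{supp}b\cap r^{-1}(D_e)\cap d^{-1}(D_e)$. Each element of this set has the form $[s,x]=[ese,x]$ with $s\in K$. Hence $pbp\in C_c(\mathcal G_\alpha(J))$. For $x\in D_e$, (2) now gives
$$|b(x)|=|(pbp)(x)|\le\|pbp\|\le\|\varphi(b)\|,$$
contradicting $x\in U$. ∎

## 5. Proofs of (II) and (III)

It remains to check the hypotheses of Theorem B and to identify the kernel of the tight action. These facts are known (see [St], [EP], [LM, §5] and [S1, §3]), but we prove them for completeness.

*If $S$ is Hausdorff and every $D_e$ is closed, then $\mathcal G_\alpha$ is Hausdorff.* Germs with different sources are separated using $d$. For $s,t\in S$, the set
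$$C=\{y:[s,y]=[t,y]\}=\bigcup_{u\le s,t}D_{u^*u}$$
reduces to a finite union, so it is closed. Distinct germs $[s,x]$ and $[t,x]$ are therefore separated by $\Theta(s,D_{s^*s}\setminus C)$ and $\Theta(t,D_{t^*t}\setminus C)$.

**Proof of (II).** Every nonempty open set contains a nonempty relatively compact open set, which contains a nonempty $D_e$. This $D_e$ is closed, hence compact. Apply Theorem B. ∎

**Proof of (III).** Here $X$ is the closure of the ultrafilters in the space of filters on $E$, with the topology inherited from $\{0,1\}^E$. The set $D_e=\{\xi\in X:e\in\xi\}$ is compact and open. By Zorn's lemma, it is nonempty when $e\ne0$. The filter $\alpha_s(\xi)$ is the upward closure of $s\xi s^*$.

A nonempty open set $U\subseteq X$ contains an ultrafilter $\xi$ together with a basic neighbourhood
$$\{\eta\in X:e\in\eta,\ f_1,\dots,f_n\notin\eta\}$$
of $\xi$. By maximality of $\xi$, there are $g_i\in\xi$ with $g_if_i=0$. Then $\xi\in D_{eg_1\cdots g_n}\subseteq U$. So Theorem B applies, and it suffices to prove $J=Z$.

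The map $e\mapsto D_e$ is injective. Indeed, if $e\not\le f$, there is $0\ne g\le e$ with $gf=0$: take $g=e$ if $ef=0$, and otherwise apply $0$-disjunctivity to $0<ef<e$. Then $\varnothing\ne D_g\subseteq D_e\setminus D_f$.

If $s\in J$ and $e\in E$, then $\alpha_{es}=\alpha_{se}$. Comparing domains gives $s^*es=s^*se$, and multiplying on the left by $s$ gives $es=se$. Thus $J\subseteq Z$.

Conversely, let $z\in Z$. From $z=(z^*z)z$ we get $zz^*\le z^*z$, and by symmetry $zz^*=z^*z$. Hence $zez^*=ez^*z$ for all $e\in E$, so $\alpha_z$ fixes every filter in its domain. Thus $Z\subseteq J$. ∎

**Remark.** The proof of (III) in the arXiv version of [LM] relies on Proposition 5.4 there, which asserts that $\mathcal G_{\rm tight}(Z)$ equals the interior of the isotropy. Starling [S1, §2] notes that the subgroupoid given by the kernel can be smaller in general. This happens even under the hypotheses of (III).

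To see this, let $\tau$ be the transposition $(1\,2)$ of $\mathbb N$. On $\mathbb Z/2\times\mathbb N$, put $\sigma(i,n)=(i+1,\tau(n))$, and let $e_n$ be the identity map of $\mathbb Z/2\times\{n\}$. The inverse semigroup of partial bijections
$$S=\{0,1,\sigma\}\cup\{e_n,\ \sigma e_n:n\in\mathbb N\}$$
has a $0$-disjunctive semilattice. It is Hausdorff, because only $1$ and $\sigma$ have infinitely many lower bounds, and their only common lower bound is $0$.

The tight spectrum is the one-point compactification $\mathbb N\cup\{\infty\}$, where $\infty$ is the filter $\{1\}$. Since $\sigma$ fixes a neighbourhood of $\infty$ pointwise, $[\sigma,\infty]$ is interior to the isotropy. But its only representative is $\sigma$, and $\sigma\notin Z$ because $\sigma e_1\ne e_1\sigma$. The proof above therefore also avoids a gap in the original argument.

## Appendix: the canonical inclusions

The statement of the theorem regards $C_r^*(Z)$ and $C_r^*(\mathcal G_\alpha(J))$ as subalgebras. As for subgroups of a group, these standard inclusions follow by decomposing into cosets.

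**Semigroups.** Put $Z_e=Z\cap H_e$. Since $z^*z=zz^*$ for $z\in Z$, the groups $Z_e$ partition $Z$. The sets $Z_et$, where $e=tt^*$, partition $S$. The map $\delta_h\mapsto\delta_{ht}$ is a unitary $\ell^2(Z_e)\to\ell^2(Z_et)$. It intertwines the actions of each $z\in Z$: on both spaces, $z$ acts as left multiplication by $ze\in Z_e$ if $e\le z^*z$, and as zero otherwise. Thus $\lambda|_Z$ and the regular representation of $Z$ have the same summands up to multiplicity, and they define the same norm.

**Groupoids.** Let $H\subseteq G$ be an open subgroupoid containing the units. The cosets $H\gamma$ partition $G$. The map $\delta_h\mapsto\delta_{h\gamma}$ intertwines the actions of $C_c(H)$ on $\ell^2(\{h\in H:d(h)=r(\gamma)\})$ and on $\ell^2(H\gamma)$. Every unit occurs as some $r(\gamma)$, so the reduced norms of $H$ and $G$ agree on $C_c(H)$.

## References

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994), 119–124.

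[BNRSW] J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, *Cartan subalgebras in C\*-algebras of Hausdorff étale groupoids*, Integral Equations Operator Theory 85 (2016), 109–126; arXiv:1503.03521.

[C] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

[CN] J. Christensen and S. Neshveyev, *Isotropy fibers of ideals in groupoid C\*-algebras*, arXiv:2308.10768.

[EGL] C. J. Eagle, G. Goerke and M. Laca, *Relative topological principality and the ideal intersection property for groupoid C\*-algebras*, arXiv:2312.03204.

[EP] R. Exel and E. Pardo, *The tight groupoid of an inverse semigroup*, Semigroup Forum 92 (2016), 274–303.

[LM] S. M. LaLonde and D. Milan, *Amenability and uniqueness for groupoids associated with inverse semigroups*, arXiv:1511.01517.

[LS] M. Laca and C. F. Sehnem, *Toeplitz algebras of semigroups*, Trans. Amer. Math. Soc. 375 (2022), 7443–7507.

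[P] A. L. T. Paterson, *Groupoids, Inverse Semigroups, and their Operator Algebras*, Birkhäuser, 1999.

[S1] C. Starling, *A new uniqueness theorem for the tight C\*-algebra of an inverse semigroup*, C. R. Math. Acad. Sci. Soc. R. Can. 44 (2022), 88–112; corrigendum with C. Bruce, arXiv:2403.18858.

[S2] C. Starling, *Uniqueness theorems for combinatorial C\*-algebras*, arXiv:2604.21116.

[St] B. Steinberg, *Simplicity, primitivity and semiprimitivity of étale groupoid algebras with applications to inverse semigroup algebras*, arXiv:1408.6014.
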